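\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Rb}{\overline{R}}

\begin{document}
\title{Calabi--Yau Threefolds of Type K:\\ Lattice Duality by Witt Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hashimoto and Kanazawa attached two lattices $M_G$ and $N_G$ to a Calabi--Yau threefold of type K. They computed both from projective models and found that $U\oplus M_G\cong N_G$ over $\Q$. We show that this duality follows from Witt cancellation on a quotient K3 surface, with no case distinction. The same surface gives a uniform formula for the two discriminants, from which we recover all the integral lattices. Neither projective models nor the Torelli theorem are needed. As an application we compute the Brauer groups, and obtain a correction to the recorded values.
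\end{abstract}

\section{Introduction}
This paper gives a simpler proof of the lattice duality behind mirror symmetry for Calabi--Yau threefolds of type K. Such a threefold is a free quotient $X=(S\times E)/G$, where $S$ is a K3 surface and $E$ is an elliptic curve. We take the covering to be minimal. By Oguiso--Sakurai \cite{OS} and Hashimoto--Kanazawa \cite{HK1}, there are eight possible groups $G=H\rtimes\langle\iota\rangle$, where $H$ acts symplectically on $S$ and $\iota$ is an Enriques involution. Put
$$
M_G:=H^2(S,\Z)^G,\qquad N_G:=\{x\in H^2(S,\Z)^H \mid \iota x=-x\},
$$
and let $U$ be the hyperbolic lattice.

\begin{Thm}[{Hashimoto--Kanazawa \cite[Theorems 1.2 and 3.9]{HK2}}]\label{main}\
\begin{enumerate}
\item There is an isometry $U\oplus M_G\cong N_G$ over $\Q$.
\item The two lattices are as follows. In particular, such an isometry exists over $\Z[1/|H|]$.
\end{enumerate}
$$
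\begin{array}{|c|c|c|c|}\hline
G&H&M_G&N_G\\ \hline
C_2&C_1&U(2)\oplus E_8(-2)&U\oplus U(2)\oplus E_8(-2)\\
C_2^2&C_2&U(2)\oplus D_4(-2)&U(2)^{\oplus2}\oplus D_4(-2)\\
C_2^3&C_2^2&U(2)\oplus\langle-4\rangle^{\oplus2}&U(2)^{\oplus2}\oplus\langle-4\rangle^{\oplus2}\\
D_6&C_3&U(2)\oplus A_2(-2)&U(3)\oplus U(6)\oplus A_2(-2)\\
D_8&C_4&U(2)\oplus\langle-4\rangle&U(4)^{\oplus2}\oplus\langle-4\rangle\\
D_{10}&C_5&U(2)&U(5)\oplus U(10)\\
D_{12}&C_6&U(2)&U(6)^{\oplus2}\\
C_2\times D_8&C_2\times C_4&U(2)&U(4)\oplus\langle4\rangle\oplus\langle-4\rangle\\ \hline
\end{array}
$$
\end{Thm}

In \cite{HK2}, part (1) is read off from the table, and the column $M_G$ is imported from \cite{HK1}. The column $N_G$ rests on three classification results: the equivariant models of $S$ as a double cover of $\mathbb{P}^1\times\mathbb{P}^1$, the uniqueness of the $G$-action, and the list of invariant lattices of symplectic groups, including non-abelian ones \cite{Ha}. We use none of these.

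Our starting point is that $\iota$ is still an Enriques involution on the minimal resolution $Y$ of $S/H$. It exchanges the exceptional curves in pairs, so they contribute isometric summands to its two eigenspaces. Cancelling these summands proves (1). Keeping track of indices gives the discriminants of $M_G$ and $N_G$. The discriminant determines $M_G$ at once, and it determines $N_G$ after some divisibility checks.

The comparison of $S$ with $Y$ goes back to Nikulin \cite{Ni1} and Xiao \cite{Xi}. Garbagnati \cite{Ga} and Whitcher \cite{Wh} found the role of the Schur multiplier in it. Our discriminant formula adapts the computation in \cite{Wh} to the presence of an involution, using a criterion of Beauville \cite{Be}. Enriques surfaces with configurations of curves such as ours were studied by Keum and Zhang \cite{KZ}, and the case $H=C_2$ also falls under the classification of Ito and Ohashi \cite{IO}.

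The same method applies to the Brauer group, the subject of the second theorem of \cite{HK2}.

\begin{Thm}\label{brauer}
We have $\Br(X)\cong\Z/2$ if $H$ is cyclic, and $\Br(X)=0$ otherwise.
\end{Thm}

This agrees with \cite[Theorem 1.3]{HK2} when $|H|$ is odd and contradicts it when $|H|$ is even (Remark \ref{discrepancy}).

\subsection*{Structure of Paper}
Section 2 collects the background. Theorem \ref{main}(1) is proved in Section \ref{sec:duality} and Theorem \ref{main}(2) in Section \ref{sec:lattices}. Section \ref{sec:brauer}, on Brauer groups, is not needed for either.

\section{Lattices and K3 surfaces}

\subsection{Lattices}
Our lattices are non-degenerate, and their forms may take rational values. We write $L(a)$ for $L$ with its form multiplied by $a$, $L^\vee$ for the dual lattice, and $d(L)$ for the absolute value of the discriminant. The root lattices $A_k,D_k,E_k$ are positive definite. If an involution $\iota$ acts on $L$, we put $L^\pm:=\{x\in L\mid\iota x=\pm x\}$.

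Let $D\subset L$ be a primitive sublattice. Orthogonal projection maps $L^\vee$ onto $D^\vee$, and its kernel is the orthogonal complement $D^\perp_{L^\vee}$. Therefore
\begin{equation}\label{eq:disc}
d(D^\perp_{L^\vee})=d(D)/d(L).
\end{equation}

An even lattice $L$ has a discriminant form $q(L)$ on $A(L):=L^\vee/L$. By Milgram's formula, $q(L)$ determines the signature of $L$ modulo $8$. We use the fact that an indefinite unimodular lattice is determined by its signature and parity, together with the following theorem.

\begin{Thm}[{\cite[Corollary 1.13.3]{Ni2}}]\label{unique}
An indefinite even lattice $L$ is determined by its signature and $q(L)$ if $A(L)$ can be generated by $\rank L-2$ elements.
\end{Thm}

\begin{Lem}\label{small}
Let $k\ge1$ and $W\in\{0,A_1,A_2,A_1^{\oplus2},D_4,E_8\}$. An even lattice with the signature and discriminant of $U^{\oplus k}\oplus W(-1)$ is isometric to it.
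\end{Lem}
\begin{proof}
The two discriminant forms of order $2$ have signatures $\pm1$, and the two of order $3$ have signatures $\pm2$. A form of order $4$ is cyclic (odd signature), a sum of two forms of order $2$ (signature $0$ or $\pm2$), $q(U(2))$ (signature $0$) or $q(D_4)$ (signature $4$). So in our cases the order and the signature determine the form, and Theorem \ref{unique} applies.
\end{proof}

\subsection{K3 Surfaces}
Homology and cohomology have integer coefficients unless stated otherwise, and $\Tor$ denotes the torsion subgroup. On a smooth compact surface we identify $H_2$ with $H^2$. An Enriques involution is an involution of a K3 surface without fixed points. Put $E_{10}:=U\oplus E_8(-1)$.

\begin{Prop}[{\cite[VIII.19]{BHPV}, \cite[Corollary 5.6]{Be}}]\label{enriques}
Let $\iota$ be an Enriques involution of a K3 surface $Y$. Let $p\colon Y\to Z$ be the quotient map and $\Gamma:=H^2(Y)$.
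\begin{enumerate}
\item We have $\Gamma^+=(1+\iota)\Gamma\cong E_{10}(2)$, $\Gamma^-\cong U\oplus E_{10}(2)$ and $\Tor H^2(Z)\cong\Z/2$.
\item For $x\in\Gamma^-$, we have $x^2\equiv2\bmod4$ if and only if $p_*x=0$ and $x\notin(1-\iota)\Gamma$.
\end{enumerate}
\end{Prop}

\begin{Lem}\label{complement}
Let $D\subset\Gamma^\pm$ be a primitive sublattice of rank $r$ with $\langle D,\Gamma^\pm\rangle\subset2\Z$, a condition which is automatic for $\Gamma^+$. Then $d(D^\perp_{\Gamma^\pm})=2^{10-2r}d(D)$.
\end{Lem}
\begin{proof}
The lattice $\frac12D$ lies in $(\Gamma^\pm)^\vee$, and is primitive there because $2(\Gamma^\pm)^\vee\subset\Gamma^\pm$. Apply (\ref{eq:disc}) to this inclusion, using $d(\Gamma^\pm)=2^{10}$.
\end{proof}

Let $V$ be a connected manifold with fundamental group $F$ and universal cover $\widetilde V$. The Cartan--Leray spectral sequence gives an exact sequence, natural in $V$:
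\begin{equation}\label{eq:CL}
H_3(V)\to H_3(F)\xrightarrow{\ \partial\ }H_0(F,H_2(\widetilde V))\to H_2(V)\to H_2(F)\to0.
\end{equation}

Now let an abelian group $H$ of order $n$ act faithfully and symplectically on a K3 surface $S$. The minimal resolution $Y$ of $S/H$ is a K3 surface. Put $\Lambda:=H^2(S)$ and $\Gamma:=H^2(Y)$. Let $R\subset\Gamma$ be spanned by the exceptional curves, let $\Rb$ be its primitive closure, and put $K:=R^\perp_\Gamma$.

Let $S^\circ\subset S$ be the complement of the finitely many points with non-trivial stabilizer. It is simply connected and $H_2(S^\circ)=\Lambda$. The quotient $Y^\circ:=S^\circ/H$ is the complement of the exceptional divisor in $Y$.

\begin{Prop}[cf.\ \cite{Ni1,Xi,Ga,Wh}]\label{quotient}
The following isomorphisms are compatible with all automorphisms of $S$ normalizing $H$.
\begin{enumerate}
\item $H_2(Y^\circ)\cong K$ and $\Rb/R\cong\Tor H^2(Y^\circ)\cong\Hom(H,\Q/\Z)$.
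\item If $J$ is the image of the push-forward $\tau\colon H_2(S^\circ)\to K$, then $K/J\cong H_2(H)=\wedge^2H$ and $\Lambda^H\cong J^\vee(n)$.
\end{enumerate}
\end{Prop}
\begin{proof}
The exceptional divisor is a disjoint union of trees of spheres. By Lefschetz duality, the exact sequences of $(Y,Y^\circ)$ give $H_2(Y^\circ)=K$ and $H^2(Y^\circ)=\Gamma/R$. Since $\pi_1(Y^\circ)=H$, this proves (1), and (\ref{eq:CL}) computes $K/J$.

The projection $x\mapsto\bar x:=\frac1n\sum_hhx$ maps the unimodular lattice $\Lambda$ onto $(\Lambda^H)^\vee$, and $\langle\tau x,\tau y\rangle=\sum_h\langle x,hy\rangle=n\langle\bar x,\bar y\rangle$. Hence $J\cong(\Lambda^H)^\vee(n)$, and we dualize.
\end{proof}

\section{Calabi--Yau Threefolds of Type K}

\subsection{Calabi--Yau Actions and Duality}\label{sec:duality}
We work in the setting of \cite[Proposition 3.2 and Definition 3.3]{HK2}.

\begin{Def}
Let $H$ be one of the eight abelian groups in Theorem \ref{main}, and let $G=H\rtimes\langle\iota\rangle$, where $\iota^2=1$ and $\iota h\iota=h^{-1}$ for $h\in H$. A faithful action of $G$ on a K3 surface $S$ is called Calabi--Yau if $H$ is symplectic and $G\setminus H$ consists of Enriques involutions.
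\end{Def}

The Galois group of a threefold of type K acts on $S$ in this way. We fix such an action and keep the notation of Proposition \ref{quotient}.

\begin{proof}[Proof of Theorem \ref{main}(1)]
No element of $G\setminus H$ has a fixed point, so $\iota$ acts freely on $S/H$. It therefore induces an Enriques involution of $Y$, and it exchanges the singular points of $S/H$ in pairs. Choosing one point from each pair, we get an orthogonal decomposition $R=R_0\oplus\iota R_0$. Thus $R^+\cong R^-\cong R_0(2)$. By Proposition \ref{quotient}(2), over $\Q$ we have
\begin{equation}\label{eq:witt}
\Gamma^+\cong M_G(1/n)\oplus R_0(2),\qquad \Gamma^-\cong N_G(1/n)\oplus R_0(2).
\end{equation}
Since $\Gamma^-\cong U\oplus\Gamma^+$, Witt cancellation gives $N_G(1/n)\cong U\oplus M_G(1/n)$ over $\Q$. Multiply the forms by $n$ and note that $U(n)\cong U$ over $\Q$.
\end{proof}

This argument does not use the list of possible groups.

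\subsection{Lattices $M_G$ and $N_G$}\label{sec:lattices}
Let $p\colon Y\to Z:=Y/\langle\iota\rangle$ be the quotient map, and put $Z^\circ:=S^\circ/G$. As in Proposition \ref{quotient}(1), $H_2(Z^\circ)$ embeds in $H^2(Z)$ as the subgroup orthogonal to the exceptional curves. Set
$$
m:=10-\rank R_0,\qquad \Delta:=d(R_0),\qquad s:=|{\wedge^2H}|,\qquad t:=|H/2H|.
$$
By (\ref{eq:witt}), $M_G$ and $N_G$ have signatures $(1,m-1)$ and $(2,m)$. The singularities of $S/H$ are listed in \cite{Ni1} and \cite[Table 2]{Xi}, and half of them form $R_0$. In the table below, $W$ is defined so that the asserted value of $M_G$ is $U(2)\oplus W(-2)$. In every row, $d(W)=n^m/\Delta$.
$$
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
H&R_0(-1)&m&\Delta&s&t&W&d(W)\\ \hline
C_1&0&10&1&1&1&E_8&1\\
C_2&4A_1&6&16&1&2&D_4&4\\
C_2^2&6A_1&4&64&2&4&A_1^{\oplus2}&4\\
C_3&3A_2&4&27&1&1&A_2&3\\
C_4&2A_3+A_1&3&32&1&2&A_1&2\\
C_5&2A_4&2&25&1&1&0&1\\
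C_6&A_5+A_2+A_1&2&36&1&2&0&1\\
C_2\times C_4&2A_3+2A_1&2&64&2&4&0&1\\ \hline
\end{array}
$$

\begin{Lem}\label{index}\
\begin{enumerate}
\item $[\Rb^+:R^+]=t$ and $[\Rb^-:R^-]=n$.
\item $\Rb^-\subset(1-\iota)\Gamma$. In particular, $\langle\Rb^-,\Gamma^-\rangle\subset2\Z$.
\item If $y\in K$ and $p_*y\in2H^2(Z)$, then $y\in J$. In particular, $J^+=K^+$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) A class in $\Rb/R$ on which $\iota$ acts as $\pm1$ has a representative $a\pm\iota a$ with $a\in R_0^\vee$. So $\Rb^\pm/R^\pm=(\Rb/R)^\pm$. Now $\iota$ acts as $-1$ on $\Rb/R\cong\Hom(H,\Q/\Z)$.

(2) We first show that $p_*\sigma=0$ for $\sigma\in\Rb^-$. The map $p_*\colon\Tor H^2(Y^\circ)\to\Tor H^2(Z^\circ)$ is dual to the transfer $G\to H$. The transfer sends each $g\in G\setminus H$ to $g^2=1$, so it is trivial. Hence $p_*\sigma$ vanishes on $Z^\circ$, and so lies in the torsion-free group spanned by the exceptional curves of $Z$. As $p_*\sigma=p_*\iota\sigma=-p_*\sigma$, it is zero.

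We have $R^-=(1-\iota)R_0$. By Proposition \ref{enriques}(2), it therefore suffices to generate $\Rb^-/R^-$ by vectors of square $-4$. Write $R_0(-1)=\bigoplus_iA_{l_i-1}$. The $k$-th class of $A_{l-1}^\vee/A_{l-1}$ has minimal square $k(l-k)/l\le l/4$, with equality only for $k=l/2$. So a shortest representative $\sigma=a-\iota a$ of a non-zero class satisfies
$$
0<-\sigma^2\le\tfrac12\textstyle\sum_il_i\le6.
$$
If $\sigma^2=-2$, then $\sigma$ or $-\sigma$ is effective by Riemann--Roch, which contradicts $\iota\sigma=-\sigma$. The value $-6$ can occur for at most one class, and only if $\sum l_i=12$. In that case $n\ge4$, so the other classes generate the group.

(3) We may assume that $H$ is not cyclic, since otherwise $J=K$. The projection $H\to H/2H$ induces an isomorphism on $H_2\cong\Z/2$, and it extends to $G$. By naturality of (\ref{eq:CL}), the map $K\to K/J\cong\Z/2$ factors through $p_*\colon K\to H_2(Z^\circ)$. If $p_*y=2z$, then $z$ is orthogonal to the exceptional curves, so $z\in H_2(Z^\circ)$ and $y\in J$. This applies to all $y\in K^+$, because $\Gamma^+=(1+\iota)\Gamma$.
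\end{proof}

\begin{Prop}\label{discriminants}
We have $[K^-:J^-]=s$ and
$$
d(M_G)=2^md(W),\qquad d(N_G)=\Bigl(\frac{n^2}{st}\Bigr)^2d(M_G).
$$
\end{Prop}
\begin{proof}
By Lemma \ref{index}, we may apply Lemma \ref{complement} to $\Rb^\pm\subset\Gamma^\pm$. Together with $d(K)=d(\Rb)$, this gives
\begin{equation}\label{eq:K}
d(K^+)=2^m\Delta/t^2,\qquad d(K^-)=2^m\Delta/n^2,\qquad d(J)=s^2\Delta^2/n^2.
\end{equation}
By Proposition \ref{quotient}(2), $M_G\cong(J^\vee)^+(n)$ and $N_G\cong(J^\vee)^-(n)$. By (\ref{eq:disc}), $d((J^\vee)^\pm)=d(J^\mp)/d(J)$. Put $j:=[K^-:J^-]\le s$ and recall that $J^+=K^+$. We obtain
$$
d(M_G)=(j/s)^2\,2^md(W),\qquad d(N_G)=(n^2/st)^2\,2^md(W).
$$
The lattice $M_G(1/2)$ is even, because $M_G\subset\Lambda^+\cong E_{10}(2)$. If $j<s$, it would be unimodular of signature $(1,3)$ for $H=C_2^2$, or have discriminant $1/4$ for $H=C_2\times C_4$. Both are impossible.
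\end{proof}

\begin{Lem}\label{even}
If $n$ is even, then $N_G(1/2)$ is an even lattice.
\end{Lem}
\begin{proof}
Replacing $H$ by a subgroup enlarges $N_G$, so we may assume that $H=\langle h\rangle\cong C_2$. Let $D:=\{x\in\Lambda\mid hx=\iota x=-x\}$. Its orthogonal complement in $\Lambda^-$ is $N_G$. Its orthogonal complement in the invariant lattice of the Enriques involution $h\iota$ is $M_G$. Since $d(N_G)\ne d(M_G)$, Lemma \ref{complement} shows that $\langle v,\Lambda^-\rangle\not\subset2\Z$ for some $v\in D$.

Write $\Lambda^-=U\oplus E_{10}(2)$, and let $e,f$ be the standard basis of $U$. The $U$-component of $v$ is non-zero modulo $2$. Also $4\mid v^2$, because $h\iota$ fixes $v$. So we may assume that this component is $e$ modulo $2$. If $x\in N_G$ has $U$-component $ae+bf$, then $\langle x,v\rangle=0$ forces $b$ to be even. Hence $x^2\equiv2ab\equiv0\bmod4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
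The even lattice $M_G(1/2)$ has the signature and discriminant of $U\oplus W(-1)$. Lemma \ref{small} gives $M_G\cong U(2)\oplus W(-2)$ for every $G$.

For $N_G$, we take all discriminants from Proposition \ref{discriminants}. Put $B:=(J^\vee)^-\cong N_G(1/n)$, so that $B^\vee=\frac12(1-\iota)J$. Recall that $J=K$ when $H$ is cyclic. The case $H=C_1$ is Proposition \ref{enriques}(1).

\underline{Case $H=C_2,C_2^2$.}
The lattice $N_G(1/2)$ is even with $d=4$. By Lemma \ref{small} it is $U^{\oplus2}\oplus W(-1)$.

\underline{Case $H=C_3,C_5$.}
The lattice $P:=B^\vee(2)$ lies in $(\Gamma^-)^\vee(2)\cong U(2)\oplus E_{10}$, so it is even, and $d(P)=4d(W)$. Since $\Delta$ is odd, we have $\Gamma=K\oplus R$ locally at $2$, and hence $U(2)\oplus E_{10}\cong P\oplus R_0$ locally at $2$. So the $2$-part of $q(P)$ is $q(U(2))$. The odd part has order $3$ or $1$ and is determined by the signature. Theorem \ref{unique} gives $P\cong U(2)\oplus U\oplus W(-1)$. Therefore
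$$
N_G\cong P^\vee(2n)\cong U(n)\oplus U(2n)\oplus W^\vee(-2n),
$$
and $A_2^\vee(-6)\cong A_2(-2)$.

\underline{Case $H=C_6$.}
Here $d(B)=1$. Since $B^\vee\subset\frac12K$ is integral at $3$, the lattice $B$ is self-dual at $3$. At all other primes it is even, by Lemma \ref{even}. So $B$ is even unimodular, and $B\cong U^{\oplus2}$.

\underline{Case $H=C_4$.}
Again $d(B)=1$, and $x^2\in\Z$ for all $x\in B$ by Lemma \ref{even}. We show that $B$ is integral. By (\ref{eq:K}), $A:=A(K^-)$ has order $16$, so $\overline B:=B/K^-$ is a subgroup of order $4$. It contains $2A$, because $2(K^-)^\vee=(1-\iota)K^\vee\subset B$. Moreover $2A\ne0$, since otherwise the $5\times5$ Gram matrix of $K^-$ would reduce modulo $2$ to an alternating matrix of rank $1$.

Thus either $\overline B$ is cyclic, or it is killed by $2$ and is generated by one element together with $2A$. In the second case $2A$ is orthogonal to $\overline B$. In both cases the $\Q/\Z$-valued bilinear form vanishes on $\overline B$. So $B$ is unimodular of signature $(2,3)$, that is, $B\cong U^{\oplus2}\oplus\langle-1\rangle$.

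\underline{Case $H=C_2\times C_4$.}
The lattice $N_G$ is a primitive sublattice of the corresponding lattices for the subgroups $C_4$ and $C_2^2$ of $H$. By the first inclusion, $N_G(1/4)$ is integral. It has $d=1$ and signature $(2,2)$. If it were even, the second inclusion would embed $U(2)^{\oplus2}$ primitively in $U^{\oplus2}\oplus\langle-2\rangle^{\oplus2}$. The form $x_1x_2+x_3x_4+x_5^2+x_6^2$ would then vanish on a $4$-dimensional subspace of $\mathbb{F}_2^6$. Cutting with $x_6=0$ would give a plane on a smooth quadric in $\mathbb{P}^4$, which is impossible. Hence $N_G(1/4)\cong U\oplus\langle1\rangle\oplus\langle-1\rangle$.

This establishes the table. Over $\Z[1/n]$ we have $U(ka)\cong U(a)$ for $k\mid n$, and $\langle4\rangle\oplus\langle-4\rangle\cong U$ if $n$ is even. So $U\oplus M_G\cong N_G$ over this ring.
\end{proof}

\subsection{Brauer Groups $\Br(X)$}\label{sec:brauer}
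Let $X=(S\times E)/G$ be of type K. Since $H^2(X,\mathcal{O}_X)=0$, we have $\Br(X)\cong\Tor H^3(X)\cong\Tor H_2(X)$. The group $H$ acts faithfully on $E$ by translations, and $\iota$ acts as $-1$ \cite{OS,HK1}. So the lifts of elements of $G$ to $\C$ form a group $\Pi=\Omega\rtimes\langle\iota\rangle$, where $\Omega\cong\Z^2$ maps onto $H$.

\begin{Lem}\label{groups}
We have $H_2(\Pi)\cong\Z$. The group $H_3(G)$ is generated by the images of $H_3(\Pi)$ and of $H_3(C)$ for the cyclic subgroups $C\subset H$.
\end{Lem}
\begin{proof}
Compare the Hochschild--Serre spectral sequences of $\Omega\subset\Pi$ and $H\subset G$. For $k\le2$, the map $H_k(\Omega)\to H_k(H)$ is onto, and $\iota$ acts on both groups as $(-1)^k$. The terms $E^2_{3-k,k}$ are the reductions of these groups modulo $2$.

For $\Pi$, the only non-zero term of total degree $2$ is $E^2_{0,2}=\Z$. So no non-zero differential leaves total degree $3$, and $H_2(\Pi)\cong\Z$. It follows that the maps on $E^\infty_{3-k,k}$ are onto for $k\le2$. Hence the images of $H_3(\Pi)$ and $H_3(H)$ generate $H_3(G)$.

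It remains to treat $H_3(H)$ for $H=C_2\times C_l$ with $l=2,4$. By the K\"unneth formula, its dual $H^4(H)$ is the direct sum of cyclic groups of orders $2,2,l$ generated by $a^2,ab,b^2$, where $a,b$ generate $H^2$ of the two factors. Restriction to the factors detects the first and last summands. Restriction to the subgroup generated by $(1,1)$ detects $ab$. Dually, cyclic subgroups generate $H_3(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{brauer}]
The open set $X^\circ:=(S^\circ\times\C)/\Pi$ is the complement of finitely many curves in $X$, so $H_2(X^\circ)=H_2(X)$. We apply (\ref{eq:CL}) to the projection $X^\circ\to Z^\circ$.

Each cyclic subgroup $C\subset H$ fixes a point of $S$, by the holomorphic Lefschetz formula. A small sphere around this point gives a map $S^3/C\to Z^\circ$, and the fundamental class of $S^3/C$ generates $H_3(C)$. So $\partial$ kills the image of $H_3(C)$. By Lemma \ref{groups}, $\partial H_3(\Pi)=\partial H_3(G)$. Hence $\Lambda$ has isomorphic images in $H_2(X^\circ)$ and $H_2(Z^\circ)$. Since $H_2(\Pi)$ is torsion free, we get
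$$
\Br(X)\cong\Tor(p_*J)=p_*(J^-)\subset\Tor H^2(Z)\cong\Z/2.
$$

Let $e$ be a standard basis vector of $U\subset\Gamma^-$. Then $e^2=0$ and $e\notin(1-\iota)\Gamma$, so $p_*e\ne0$ by Proposition \ref{enriques}(2). By Lemma \ref{index}(2), $\frac12\langle e,\cdot\rangle$ is integral on the primitive sublattice $\Rb^-$. It therefore agrees there with $\langle z,\cdot\rangle$ for some $z\in\Gamma$. The vector $e-(1-\iota)z$ lies in $K^-$ and has non-zero image under $p_*$. So the kernel of $p_*$ on $K^-$ has index $2$. This kernel lies in $J^-$ by Lemma \ref{index}(3), and $[K^-:J^-]=s$. Hence $p_*(J^-)$ has order $2/s$.
\end{proof}

\begin{Rem}\label{discrepancy}
The values given in \cite[Theorem 1.3]{HK2} are $(\Z/2)^2$ for $H=C_2,C_4,C_6$ and $(\Z/2)^3$ for non-cyclic $H$. The computation there divides by one subgroup $Q\cong\Z/2$, which is taken to be the same for all four singular fibers of $X\to E/G$. When $|H|$ is even, these fibers come from involutions that are not all conjugate in $G$. This appears to be the source of the difference.
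\end{Rem}

\end{document}
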